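# Quantum Stability Singles Out Relativistic Superfluid States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berezhiani, Cintia and Contri showed that the homogeneous superfluid of a complex scalar with quartic interactions stays coherent to all orders in perturbation theory. We strengthen this to a necessary and sufficient condition, valid for any potential and any amplitude in two or more space dimensions. Among the periodic or precessing condensates of a complex field or an $O(N)$ multiplet, only circular orbits with non-attractive interactions are stable, unless the field is free. No interacting real condensate is stable, even when it has no parametric resonance. For any number of fields, stability forces the mass matrix and the cubic couplings along the orbit to contain finitely many harmonics. The obstruction is the production of pairs or triples of quanta. It appears by two loops, and no dressing of the state removes it.

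## 1 Introduction and summary

A classical field configuration is a state of many quanta. Their interactions generally spoil the classical description after a finite time, the quantum break time [2]. It is therefore natural to ask which time-dependent backgrounds can last forever.

Ref. [1] gave an example. In the complex $|\Phi|^4$ theory, the solution $\Phi\propto e^{i\mu t}$ is represented by the ground state of $H-\mu Q$. This state evolves along the symmetry direction, in the sense of Ref. [3], at every order of perturbation theory. Its non-Gaussian dressing matters, since a Gaussian state with the same classical limit starts to evolve at two loops.

This leaves the converse open. Another background might survive if its state were dressed well enough, or if the potential were chosen well enough. Here we exclude both possibilities for theories of a single multiplet.

### 1.1 What is known about unstable condensates

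The depletion of real condensates has been computed in specific models [4, 5], and its relation to multi-particle annihilation has been worked out in Refs. [6, 7]. Parametric resonance is known exactly for radial oscillations in a quartic potential [8, 9] and for circular orbits in a general potential [10]. Eccentric orbits in a quartic potential were studied numerically in Ref. [11]. To our knowledge, no earlier criterion covers arbitrary potentials, amplitudes and states.

Linear theory cannot provide such a criterion. As we show in Section 5.3, a real field oscillating in the potential $\cosh\phi$ has no resonance band at all.

### 1.2 Strategy

We use the first two equations in the hierarchy of connected correlators. A bounded two-point function excludes resonance, and this makes the mode functions analytic at infinite momentum. A bounded three-point function then forces the amplitude for producing three quanta to vanish on shell. Continuing that amplitude to infinite momenta isolates the Fourier coefficients of the cubic coupling.

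The argument is in the spirit of the Aks theorem [12] and of the resonant-amplitude obstructions of Zakharov and Schulman [13]. The continuation of modes through the spectrum is the reflectionless property of matrix Schrödinger operators [14]. We prove the version we need in Appendix A.

Section 2 states the result. Section 3 derives the two conditions, Section 4 solves them, and Section 5 gives the classification.

**Conventions:** Space has dimension $d\ge2$. We keep $\hbar$ to count loops, write $k=|\mathbf k|$, and denote complex conjugation by a bar. A *harmonic sum* is a finite sum $\sum_j c_je^{i\nu_jt}$ with real frequencies $\nu_j$.

## 2 The stable backgrounds

Consider $N$ real fields with

$$\mathcal L=\tfrac12\,\partial_\mu\phi\cdot\partial^\mu\phi-V(\phi),\tag{1}$$

where $V$ is smooth near the orbit. A *background* is a non-constant homogeneous solution $\phi_0(t)$ that repeats itself up to a symmetry:

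$$\phi_0(t+T)=R\phi_0(t)+u,\qquad R\in O(N),\qquad V(Rx+u)=V(x).\tag{2}$$

This includes oscillations, precessing orbits, and fields rolling over a periodic potential. We set $\Omega=2\pi/T$ and denote the second and third derivatives of the potential by

$$M(t)=V''(\phi_0(t)),\qquad W(t)=V'''(\phi_0(t)).$$

Writing $\phi=\phi_0+\sqrt\hbar\,\chi$, the Heisenberg equation becomes

$$\ddot\chi-\nabla^2\chi+M\chi=-\tfrac12\sqrt\hbar\;W[\chi,\chi,\cdot\,]+O(\hbar).\tag{3}$$

We have omitted a homogeneous tadpole counterterm, which does not affect nonzero momenta at this order.

We allow every translation-invariant state with a loop expansion around $\phi_0$. This means that $\langle\chi\rangle=O(\sqrt\hbar)$ and that connected $n$-point functions are $O(\hbar^{(n-2)/2})$ for $n\ge2$. Let $C_2$ and $C_3$ be the leading coefficients of the symmetrized equal-time two- and three-point functions of $(\chi,\dot\chi)$ in momentum space, without the overall delta function. Away from zero momentum we take $C_2$ to be locally bounded and $C_3$ to be locally square-integrable. The state may be squeezed, non-Gaussian, excited or mixed.

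We call the background **stable** if, in at least one such state,

$$\sup_{t\ge0}\int_B{\rm tr}\,C_2<\infty,\qquad \sup_{t\ge0}\int_B|C_3|^2<\infty\tag{4}$$

for all compact sets $B$ of nonzero momenta. This is weaker than the stationarity established in Ref. [1], where equal-time correlators change only by a symmetry rotation. A background that violates (4) in every state therefore has no stationary state.

We prove the following statements.

**(i) Any potential, any number of fields.** If the background is stable, $M(t)$ and $W(t)$ are harmonic sums. Suppose also that $W$ is *non-degenerate* at some time, meaning that $W[x,\cdot,\cdot]=0$ only for $x=0$. Then $\dot\phi_0(t)$ is a harmonic sum too.

**(ii) One real field.** The background is stable if and only if $V'''=0$ along the whole orbit.

**(iii) One complex field or $O(N)$ multiplet.** Let $V=U(|\phi|^2)$, with $N\ge2$ and $u=0$. The background is stable if and only if one of the following holds:

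- $U''=0$ along the whole orbit;
- the orbit is circular, $|\phi_0|=v$, and $U''(v^2)\ge0$.

**(iv) Several charged species.** Let $V=U(|\phi_1|^2,\dots,|\phi_s|^2)$, where each $\phi_i$ has at least two components, $R$ rotates each species separately, and $u=0$. Suppose that at some time all $\phi_i$ are nonzero and the Hessian $U_{ij}$ is invertible. If the background is stable, every $|\phi_i|$ is constant.

In case (iii), every non-constant solution whose modulus is periodic or constant satisfies (2). Indeed, $|\phi_0|$, $|\dot\phi_0|$ and $\phi_0\cdot\dot\phi_0$ then repeat, so the Cauchy data repeat up to a rotation.

For a circular orbit with $U''(v^2)>0$, the all-orders argument of Ref. [1] carries over at the same formal level. It uses only that $H-\mu Q$ is time independent and has a positive quadratic part. Thus, apart from the marginal case $U''(v^2)=0$, the lowest-order test (4) decides the stability of a single multiplet at all orders.

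## 3 Pairs and triples in the background field method

Throughout Sections 3 and 4 we assume that the background is stable.

### 3.1 The two-point function

At leading order the modes obey

$$\ddot f+\big(k^2+M(t)\big)f=0.\tag{5}$$

Let $S(t)$ propagate the pair $(f,\dot f)$ from time zero. The Floquet multipliers are the eigenvalues of the monodromy $\mathcal M(k)=R^{-1}S(T)$. Since $\mathcal M$ is symplectic, they come in pairs $\sigma,1/\sigma$.

The two-point function evolves as $C_2(t)=S(t)C_2(0)S(t)^T$, and the uncertainty principle makes $C_2(0)$ positive definite. If a multiplier were off the unit circle, there would be one with $|\sigma|>1$ on an open interval of $k$. On that interval ${\rm tr}\,C_2(mT)\to\infty$ as $m\to\infty$, which contradicts (4) by Fatou's lemma. Hence

$$|\sigma|=1\quad\text{for all multipliers and all real }k\neq0.\tag{6}$$

### 3.2 The modes at large momentum

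In Appendix A we deduce from (6) that, for $k$ above some $k_0$, Eq. (5) has $N$ solutions

$$f_a(t,k)=\frac{e^{-i\omega_a(k)t}}{\sqrt{2k}}\;p_a(t,k),\qquad p_a(t+T,k)=R\,p_a(t,k),\tag{7}$$

with the following properties.

**(a)** The functions $\omega_a(k)-k$ and $p_a(t,k)$ are holomorphic for complex $|k|>k_0$, including $k=\infty$. The frequencies $\omega_a$ are real for real $k$, and $p_a$ is smooth in $t$.

**(b)** At infinity, $p_a(t,\infty)=e^{i\alpha_at}e_a$. Here $\alpha_a$ is the limit of $\omega_a-k$, and the $e_a$ form an orthonormal basis of eigenvectors of $R$.

**(c)** For $k>k_0$ the modes are canonically normalized:

$$i(f_a^\dagger\dot f_b-\dot f_a^\dagger f_b)=\delta_{ab},\qquad f_a^T\dot f_b=\dot f_a^Tf_b.$$

**(d)** Let $\mathcal V(k)$ be the span of the solutions $e^{-i\omega_at}p_a$. For real $k$, $\mathcal V(-k)=\overline{\mathcal V(k)}$.

By (c) and (d), the spaces $\mathcal V(k)$ and $\mathcal V(-k)$ together span all solutions. We enlarge $k_0$ so that $\omega_a'>0$ for $k>k_0$.

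### 3.3 The three-point function

For $k>k_0$ we define annihilation operators by

$$\eta_{a,\mathbf k}=i\big(f_a^\dagger\dot\chi_{\mathbf k}-\dot f_a^\dagger\chi_{\mathbf k}\big),\qquad
\chi_{\mathbf k}=\sum_a\big(f_a\eta_{a,\mathbf k}+\bar f_a\eta^\dagger_{a,-\mathbf k}\big).$$

Equation (3) gives

$$\dot\eta_{a,\mathbf k}=-\frac{i\sqrt\hbar}{2}\int\frac{d^dp}{(2\pi)^d}\,W[\bar f_a,\chi_{\mathbf p},\chi_{\mathbf k-\mathbf p}]+O(\hbar).\tag{8}$$

At leading order the state is described by two constant matrices, the occupation numbers $n_{aa'}=\langle\eta_{a'}^\dagger\eta_a\rangle\ge0$ and the anomalous averages $s_{aa'}$. Omitting delta functions, the contractions are

$$\langle\chi_{-\mathbf k}\,\eta_{a,\mathbf k}\rangle=\sum_{a'}\big(n_{aa'}\bar f_{a'}+s_{aa'}f_{a'}\big),\qquad
\langle\eta_{a,\mathbf k}\,\chi_{-\mathbf k}\rangle=\bar f_a+\langle\chi_{-\mathbf k}\,\eta_{a,\mathbf k}\rangle .$$

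Take $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ with all $k_i>k_0$. Let $X_{abc}(t)$ be the coefficient of $\sqrt\hbar$ in $\langle\eta_{a,\mathbf k_1}\eta_{b,\mathbf k_2}\eta_{c,\mathbf k_3}\rangle$. Since the modes are bounded in time, (4) bounds $\int_B|X|^2$ uniformly in $t$. Applying (8) to each factor and contracting, we find

$$\dot X=-i\,\mathcal K\,\bar w+\dots,\qquad w_{abc}=W[f_a(k_1),f_b(k_2),f_c(k_3)].\tag{9}$$

The dots are terms containing $s$, in which at least one $\bar f$ is replaced by $f$. The matrix $\mathcal K$ acts on the three indices:

$$\begin{aligned}\mathcal K&=1\otimes n_2\otimes n_3+(1+n_1)\otimes1\otimes n_3+(1+n_1)\otimes(1+n_2)\otimes1\\&=(1+n_1)\otimes(1+n_2)\otimes(1+n_3)-n_1\otimes n_2\otimes n_3\;\ge\;1.\end{aligned}\tag{10}$$

This inequality makes the conclusion independent of the state: emission always exceeds absorption.

By (2) and (7), $W[p_a,p_b,p_c]$ has period $T$. Its Fourier coefficients are the production amplitudes

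$$A^\ell_{abc}(k_1,k_2,k_3)=\frac1T\int_0^Tdt\;e^{-i\ell\Omega t}\,W(t)[p_a(t,k_1),p_b(t,k_2),p_c(t,k_3)].\tag{11}$$

In terms of them,

$$w_{abc}=\sum_{\ell\in\mathbb Z}\frac{A^\ell_{abc}\,e^{-i\Delta^\ell_{abc}t}}{\sqrt{8k_1k_2k_3}},\qquad
\Delta^\ell_{abc}=\omega_a(k_1)+\omega_b(k_2)+\omega_c(k_3)-\ell\Omega .$$

The omitted terms in (9) have similar expansions, with the sign of at least one $\omega$ reversed.

Fix $a,b,c,\ell$ and abbreviate $\Delta=\Delta^\ell_{abc}$. Because all $\omega'$ are positive, two things hold for almost every choice of momenta. No frequency in (9) vanishes, and no frequency of an omitted term equals $\Delta$.

For such momenta, $X(t)$ is a constant plus an absolutely convergent series of exponentials. The coefficient of $e^{i\Delta t}$ in this series is $-\mathcal Kz/\Delta$, where $z$ is the coefficient of $e^{i\Delta t}$ in $\bar w$. The $abc$ entry of $z$ is $\bar A^\ell_{abc}/\sqrt{8k_1k_2k_3}$. Bessel's inequality and (10) give

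$$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau|X|^2dt\;\ge\;\frac{|A^\ell_{abc}|^2}{8k_1k_2k_3\,\Delta^2}.\tag{12}$$

By (4) and Fatou's lemma, the right-hand side is locally integrable. For $d\ge2$, the momentum measure induces a positive smooth density on the lengths $(k_1,k_2,k_3)$ wherever they form a non-degenerate triangle. The gradient of $\Delta$ does not vanish, and $A^\ell_{abc}$ is continuous. Therefore

$$A^\ell_{abc}=0\quad\text{whenever }\Delta^\ell_{abc}=0\text{ and the }k_i>k_0\text{ form a non-degenerate triangle.}\tag{13}$$

Neither $C_3(0)$ nor the squeezing $s$ appears in (13), so no dressing can compensate for a nonzero amplitude. For initially empty modes, such an amplitude produces triples at a golden-rule rate of order $\hbar$ per unit volume. Each triple carries an energy of order $\hbar$, so the loss is a two-loop effect.

## 4 Stability requires finitely many harmonics

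We now prove statement (i).

### 4.1 Continuation to infinite momentum

We use the frequencies $\xi_1=\omega_a(k_1)$, $\xi_2=\omega_b(k_2)$ and $\xi_3=\omega_c(k_3)$ as coordinates. By property (a), there is a radius $\varrho$ such that every $A^\ell_{abc}$ is holomorphic for $|\xi_i|>\varrho$, including $\xi_i=\infty$. It is essential that $\varrho$ does not depend on $\ell$.

Choose $\ell_0$ large and let $\ell\ge\ell_0$. Consider real $\xi_1$ and $\xi_2$ within distance $1$ of $\ell\Omega/3$, and set $\xi_3=\ell\Omega-\xi_1-\xi_2$. The corresponding momenta form a nearly equilateral triangle, so (13) applies.

Fix such a $\xi_1$. The function

$$\xi_2\;\longmapsto\;A^\ell_{abc}(\xi_1,\;\xi_2,\;\ell\Omega-\xi_1-\xi_2)$$

is holomorphic outside two disjoint discs of radius $\varrho$, centered at $0$ and at $\ell\Omega-\xi_1$. This domain is connected and the function vanishes on an interval, so it vanishes identically.

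Sending $\xi_2\to\infty$ gives $A^\ell_{abc}(\xi_1,\infty,\infty)=0$ for $\xi_1$ in an interval. A second continuation, now in $\xi_1$, yields

$$A^\ell_{abc}(\xi_1,\infty,\infty)=0\qquad\text{for all }\ell\ge\ell_0\text{ and all }|\xi_1|>\varrho.\tag{14}$$

This includes negative $\xi_1$ and $\xi_1=\infty$.

Take first $\xi_1=\infty$. By property (b), the frequencies of $W(t)$ are bounded above. Since $W$ is real, they are also bounded below. They lie in finitely many arithmetic progressions of step $\Omega$, so $W$ is a harmonic sum.

Next take $k$ real and large, of either sign, and let $f\in\mathcal V(k)$. By (14), the frequencies of the matrix

$$e^{ikt}\,W(t)[f(t),\cdot,\cdot]$$

are bounded above by a constant independent of $k$. Applying this to $\bar f\in\mathcal V(-k)$ and conjugating bounds them below. They lie in at most $N^3$ progressions of step $\Omega$.

It follows that there is an integer $D$ with the following property. For every large $k$ and every solution $f$ of (5), each entry of $W[f,\cdot,\cdot]$ is a combination of at most $D$ exponentials.

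### 4.2 Continuation to zero momentum

The velocity $\dot\phi_0$ solves (5) at $k=0$, and

$$W[\dot\phi_0,\cdot,\cdot]=\dot M.\tag{15}$$

Let $f(t,E)$ solve (5) with $k^2=E$ and with the initial data of $\dot\phi_0$. This solution is entire in $E$. Let $g(t,E)$ be any entry of $W[f,\cdot,\cdot]$.

For large positive $E$, the functions $g,\partial_tg,\dots,\partial_t^Dg$ are linearly dependent. Equivalently,

$$\det\big[\partial_t^{\,i}g(t_j,E)\big]_{i,j=0}^{D}=0\qquad\text{for all times }t_0,\dots,t_D .$$

These determinants are entire in $E$, so they also vanish at $E=0$. By (15), each entry of $\dot M$ therefore obeys a nontrivial linear differential equation with constant coefficients. Both $\dot M$ and $M$ are bounded on the real line, so both are harmonic sums.

### 4.3 The background itself

Suppose now that $W$ is non-degenerate at some time, and define $\mathcal G_{ij}=\sum_{m,n}W_{imn}W_{jmn}$. Its determinant is a nonzero harmonic sum of period $T$, that is, a Laurent polynomial in $\zeta=e^{i\Omega t}$. By (15),

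$$(\mathcal G\dot\phi_0)_i=\sum_{m,n}W_{imn}\dot M_{mn}.$$

Cramer's rule then shows that $(\det\mathcal G)\,\dot\phi_0$ is a harmonic sum. Hence each of the $T$-periodic components $e^{-i\alpha_at}e_a^\dagger\dot\phi_0$ is a rational function of $\zeta$.

On the other hand, $\dot\phi_0$ solves a linear equation whose coefficient $M(t)$ is entire, so it is entire in $t$. The rational functions therefore have no poles at finite nonzero $\zeta$, and they are Laurent polynomials. Thus $\dot\phi_0$ is a harmonic sum, which completes the proof of (i).

## 5 Superfluids as the only stable condensates

We use one elementary fact:

$$\ddot f+\kappa(t)f=0,\ \text{ with }f\not\equiv0\text{ and real scalar }\kappa\text{ both harmonic sums}\quad\Longrightarrow\quad\kappa\text{ is constant}.\tag{16}$$

Indeed, a non-constant real $\kappa$ has a positive highest frequency. The product $\kappa f$ would then contain a frequency above all those of $\ddot f$.

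### 5.1 The real field

Let $N=1$, and suppose the background is stable with $W\not\equiv0$. By (i), $M$ and $\dot\phi_0$ are harmonic sums. Applying (16) to $f=\dot\phi_0$ shows that $M$ is constant. The zeros of $\dot\phi_0$ are isolated, so (15) gives $W\equiv0$, a contradiction.

Conversely, if $W\equiv0$ then $M$ is constant. It is non-negative because $\dot\phi_0$ is a bounded nonzero solution at $k=0$. The free vacuum of $\chi$ then satisfies (4). This proves (ii).

### 5.2 Charged fields

We first prove (iv), writing $\phi_i$ for the species components of the background. The cubic coupling is

$$\begin{aligned}W[x,y,z]={}&4\sum_{i,j}U_{ij}\big[(\phi_i\!\cdot\!x_i)(y_j\!\cdot\!z_j)+(\phi_i\!\cdot\!y_i)(x_j\!\cdot\!z_j)+(\phi_i\!\cdot\!z_i)(x_j\!\cdot\!y_j)\big]\\&+8\sum_{i,j,l}U_{ijl}\,(\phi_i\!\cdot\!x_i)(\phi_j\!\cdot\!y_j)(\phi_l\!\cdot\!z_l).\end{aligned}$$

Work at the time specified in (iv), and suppose that $W[x,\cdot,\cdot]=0$. Choose $y=z$ to be a unit vector of species $j$ orthogonal to $\phi_j$. This gives $\sum_iU_{ij}\,\phi_i\cdot x_i=0$ for every $j$, so all $\phi_i\cdot x_i$ vanish.

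Choosing next $y=x_j$ and $z=\phi_i$ gives $U_{ij}|\phi_i|^2|x_j|^2=0$ for all $i,j$. Hence $x=0$, and $W$ is non-degenerate. By (i), the bounded function $\phi_0$ is a harmonic sum.

The background equations read

$$\ddot\phi_j+\kappa_j(t)\,\phi_j=0,\qquad\kappa_j=2\,\partial_jU .$$

The $T$-periodic function $\kappa_j=-\phi_j\cdot\ddot\phi_j/|\phi_j|^2$ is rational in $\zeta$. It is also an eigenvalue of $M(t)$, with eigenvectors in species $j$ orthogonal to $\phi_j$. It is therefore a root of a monic polynomial whose coefficients are Laurent polynomials in $\zeta$, and so it has no poles at finite nonzero $\zeta$.

Thus $\kappa_j$ is a harmonic sum, and by (16) it is constant. Differentiating in time gives

$$\sum_iU_{ji}\,\frac{d|\phi_i|^2}{dt}=0.$$

Each $|\phi_i|^2$ is then constant near the chosen time. Being a harmonic sum, it is constant for all times. This proves (iv).

We turn to (iii). Suppose that the background is stable, that $|\phi_0|$ varies, and that $U''$ does not vanish identically along the orbit. Then at some time both $\phi_0$ and $U''$ are nonzero, and (iv) with $s=1$ gives a contradiction.

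If $|\phi_0|$ varies and $U''\equiv0$ along the orbit, then $W\equiv0$ and $M$ is a positive constant. The free vacuum again satisfies (4).

It remains to examine circular orbits, for which $\mu^2=2U'(v^2)>0$. In the rotating frame, the two components in the plane of the orbit have the quadratic Hamiltonian density

$$\tfrac12|\Pi-\mu J\chi|^2+\tfrac12|\nabla\chi|^2+2v^2U''(v^2)\,h^2 .$$

Here $J$ rotates by a right angle and $h$ is the radial fluctuation. Any remaining components have mass $\mu$. The product of the two squared in-plane frequencies is $k^2\big(k^2+4v^2U''\big)$, as in the standard analysis of circular orbits [10].

For $U''<0$ this product is negative at small $k$, and (6) fails. For $U''\ge0$ the quadratic form is positive for every $k\neq0$. The perturbative ground state of $H-\mu Q$ then has time-independent $C_2$ and $C_3$ in the rotating frame. The energy denominators of $C_3$ are sums of three positive frequencies, so (4) holds. This proves (iii).

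### 5.3 Three consequences

**Charge alone does not protect a condensate.** In the quartic theory of Ref. [1], $U''$ is positive. Every non-circular orbit is therefore unstable in every state, however large its charge and however small its eccentricity. The superfluids of Ref. [1] are the only stable backgrounds of that theory.

**Absence of resonance does not imply stability.** Take $V=\cosh\phi$ and an oscillation of energy density $\epsilon>1$. Then $M=\cosh\phi_0$ satisfies

$$\dot M^2=2(M^2-1)(\epsilon-M),$$

so (5) is the one-gap Lamé equation. Direct substitution gives its three band edges:

| Solution $f$ | Value of $k^2$ |
|---|---|
| $\cosh(\phi_0/2)$ | $-(1+\epsilon)/2$ |
| $\sinh(\phi_0/2)$ | $(1-\epsilon)/2$ |
| $\dot\phi_0$ | $0$ |

The only gap lies at negative $k^2$, so no physical mode is amplified. Nevertheless, (ii) shows that this condensate is unstable. Since (6) holds, it is (13) that fails, and it does so for infinitely many harmonics $\ell$.

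**Renormalizable theories admit only finitely many harmonics.** Let $V$ be a quartic polynomial in any number of fields, with $V''''[x,\cdot,\cdot,\cdot]\ne0$ for all $x\neq0$. Then $W$ is an injective affine function of $\phi_0$. By (i), every stable background is a harmonic sum.

## 6 Outlook

For a single multiplet, we have shown that the mechanism of Ref. [1] is the only way for an interacting periodic condensate to keep its coherence. In every other case either pairs or triples are produced. Except for attractive circular orbits, which fail at long wavelengths, this happens at arbitrarily high momenta, because Sections 3.2–4 use (6) and (13) only there.

The result has three limits. It is a statement about the loop expansion, as is the result of Ref. [1]. It assumes (2), and so does not cover separatrices or chaotic orbits. It also requires $d\ge2$, since in one dimension the three momenta are collinear. Integrable models are natural candidates for exceptions there.

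For a general multi-field potential, (i) is only a necessary condition. The test (4) cannot by itself imply an exact symmetry, because it does not see a symmetry-breaking term that vanishes to fourth order on the orbit. A complete multi-field classification would need higher correlators.

## A Mode functions at infinite momentum

Here we derive properties (a)–(d) from (6). Choose $k_0$ with $k_0^2>\sup_t\|M(t)\|$, and let $|k|>k_0$.

**The positive-frequency subspace.** For non-real $k$, the number $k^2$ lies outside the spectrum of the self-adjoint operator $-\partial_t^2-M$. Hence no multiplier lies on the unit circle. By the pairing $\sigma\leftrightarrow1/\sigma$, exactly $N$ lie inside it and $N$ outside.

Define $\mathcal V(k)$ as the space of solutions that decay at $t\to+\infty$ if ${\rm Im}\,k<0$, and at $t\to-\infty$ if ${\rm Im}\,k>0$. It is holomorphic in $k$, is invariant under the monodromy, and satisfies $\mathcal V(-\bar k)=\overline{\mathcal V(k)}$.

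**Continuation across the real axis.** Near a real point $k_*$, write the multipliers as $e^{-i\theta_j(k)}$, where the $\theta_j$ are Puiseux series in $k-k_*$. By (6), all branches are real on both sides of $k_*$, which excludes fractional powers. Moreover $\theta_j'(k_*)\ne0$, since otherwise $\theta_j$ would be real at some non-real $k$.

The multipliers with $\theta_j'>0$ lie inside the circle for ${\rm Im}\,k<0$ and outside it for ${\rm Im}\,k>0$. On both sides of the axis, therefore,

$$\mathcal V(k)=\ker\prod_{\theta_j'>0}\big(\mathcal M(k)-e^{-i\theta_j(k)}\big).$$

The kernel of a holomorphic matrix function of one variable extends holomorphically, with its generic dimension, across the isolated points where the rank drops. Thus $\mathcal V(k)$ is holomorphic on the whole region $|k|>k_0$.

**The subspace is a graph.** Equation (5) implies

$$\frac{d}{dt}\,{\rm Im}(f^\dagger\dot f)=-{\rm Im}(k^2)\,|f|^2.$$

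Let ${\rm Re}\,k>0$ and $0\neq f\in\mathcal V(k)$. Integrating from the end at which $f$ decays gives ${\rm Im}(f^\dagger\dot f)<0$ for non-real $k$. By continuity the weak inequality holds for real $k$.

At fixed $t$, the map $Z(k):f+i\dot f\mapsto f-i\dot f$ is consequently a holomorphic contraction of $\mathbb C^N$, and it is strict for non-real $k$. If $f(t)=0$ at some $k$, then $Z$ has a unit eigenvector $x$ with eigenvalue $-1$. The maximum principle would force $x^\dagger Z(k)x\equiv-1$, contradicting strictness. Hence $f(t)\neq0$.

The same conclusion holds for ${\rm Re}\,k<0$ by conjugation. For imaginary $k$, a decaying solution with $f(t)=0$ would satisfy

$$\int\big(|\dot f|^2+f^\dagger(|k|^2-M)f\big)\,dt'=0$$

on a half-line, which is impossible.

We can therefore write $\dot f=Y(t,k)f$ on $\mathcal V(k)$, with $Y$ holomorphic for $|k|>k_0$ and smooth in $t$. It satisfies

$$\dot Y+Y^2+k^2+M=0,\qquad Y(t+T)=RY(t)R^{-1},\qquad Y^T=Y.\tag{17}$$

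The last identity holds because the Wronskian of two decaying solutions vanishes.

**Behavior at infinity.** We use the classical coefficient estimate for typically real functions. Fix $t$ and $x\in\mathbb C^N$, and set $q(k)=i\,x^\dagger Y(t,k)x$. By the flux inequality, ${\rm Re}\,q$ has the sign of ${\rm Re}\,k$.

Write $k=-ire^{i\vartheta}$, so that ${\rm Re}\,k=r\sin\vartheta$. The harmonic function ${\rm Re}\,q$ vanishes on the imaginary axis, so Schwarz reflection gives

$${\rm Re}\,q=\sum_{m\ge1}\big(a_mr^m+b_mr^{-m}\big)\sin m\vartheta .$$

Since $\sin\vartheta\;{\rm Re}\,q\ge0$ and $|\sin m\vartheta|\le m|\sin\vartheta|$, the Fourier coefficients obey

$$|a_mr^m+b_mr^{-m}|\le m\,(a_1r+b_1r^{-1}).$$

Letting $r\to\infty$ shows that $a_1\ge0$ and that $a_m=0$ for $m\ge2$. By polarization, $Y=-ik\Lambda(t)+y(t,k)$, where $\Lambda\ge0$ is Hermitian and $y$ is holomorphic at infinity. The terms of order $k^2$ in (17) give $\Lambda=1$. The terms of order $k$ then give $y(t,\infty)=0$.

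**Diagonalization.** Solve $\dot G=yG$ with $G(0)=1$. The matrix $G$ is holomorphic at $k=\infty$, where it equals the identity. The columns of $F=e^{-ikt}G$ span $\mathcal V(k)$, and

$$F(t+T)=e^{-ikT}R\,F(t)\,\mathcal U,\qquad\mathcal U(k)=R^{-1}G(T,k).$$

For real $k$, the conserved Wronskian is $i(F^\dagger\dot F-\dot F^\dagger F)=2k\,\mathcal B$, where

$$\mathcal B(k)=1+\frac{i}{2k}\big(y(0,k)-y(0,\bar k)^\dagger\big).$$

Its conservation implies $\mathcal U^\dagger\mathcal B\,\mathcal U=\mathcal B$. Thus $\mathcal B^{1/2}\mathcal U\,\mathcal B^{-1/2}$ is holomorphic in $1/k$ near zero, is unitary for real $k$, and equals $R^{-1}$ at infinity.

Rellich's theorem [15] states that a holomorphic matrix family that is Hermitian on the real axis has holomorphic eigenvalues and holomorphic eigenvectors, the latter orthonormal on that axis. We apply it to a Cayley transform of our unitary family. After enlarging $k_0$, we obtain eigenvalues $e^{-iT\varepsilon_a(k)}$ and eigenvectors $u_a(k)$, holomorphic at infinity, with $\varepsilon_a$ real for real $k$. Finally we set

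$$\omega_a=k+\varepsilon_a,\qquad p_a=e^{i\varepsilon_at}\,G\,\mathcal B^{-1/2}u_a,\qquad e_a=u_a(\infty).$$

These functions satisfy (7) and properties (a)–(d).
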